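# Explicit criteria for exponential convergence of skip-free Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For birth–death chains, the Kac–Krein–Muckenhoupt constant determines the principal eigenvalue within a factor 4 and decides exponential ergodicity. We extend this theory to all skip-free (almost triangular) chains, without reversibility, monotonicity or bounds on the rates. We obtain an explicit necessary and sufficient criterion for exponential ergodicity of single birth processes, answering a question raised by Mu-Fa Chen in 2001, and the corresponding criterion for single death processes. The classical eigenvalue estimate persists with the same optimal factor 4, also for processes on a half-line without negative jumps. We also characterize $L^2$-exponential convergence and discreteness of the spectrum.

## 1. Introduction and results

Let $E=\{0,\dots,N\}$ or $E=\mathbb N=\{0,1,\dots\}$. Let $Q=(q_{ij})$ be a rate matrix on $E$ with $q_i=-q_{ii}<\infty$ and nonpositive row sums; a negative row sum means killing. We consider the minimal chain $X$, with transition function $p_t$ and entrance times $T_j=\inf\{t\ge0:X_t=j\}$.

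The chain is *upward skip-free* (single birth) if $q_{ij}=0$ for $j>i+1$. It is *downward skip-free* (single death) if $q_{ij}=0$ for $j<i-1$. These are the almost lower and almost upper triangular chains of Fredes and Marckert [10]. A discrete-time chain $P$ is covered by taking $Q=P-I$. If $P$ is irreducible and aperiodic, it is geometrically ergodic exactly when $Q$ is exponentially ergodic.

### Previous results

Consider a birth–death chain absorbed almost surely at $0$, with reversible measure $\nu$. Its decay parameter $\lambda$ satisfies

$$
B\le \frac1\lambda\le 4B,\qquad B=\sup_{n\ge1}\ \nu[n,\infty)\sum_{k=1}^n\frac1{\nu_kq_{k,k-1}}. \tag{1}
$$

This goes back to Kac–Krein [11] and Muckenhoupt [16]; for chains see Miclo [15] and Chen [4, 7]. It yields the explicit criterion for exponential ergodicity of birth–death chains.

For skip-free chains, explicit criteria are known for uniqueness, recurrence, positive recurrence and strong ergodicity [21, 22, 23, 10, 19]. Exponential ergodicity has been the missing case. Chen [5] observed that for single birth processes "it is unclear whether there exists an explicit criterion or not for the exponential ergodicity". To my knowledge, the best results since then are of two kinds.

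* **Explicit sufficient conditions.** Mao and Zhang [14] gave one for exponential ergodicity, and Mao and Song [13] gave one for geometric transience.
* **Characterizations containing the unknown spectral parameter.** Chen and Zhang [8] express exponential moments through the solutions of $(Q+s)u=f$. Yamato [20] identifies $\lambda$ as the largest $s$ for which an infinite family of polynomials in $s$ is positive. See Noba–Yamato [17] for continuous state spaces.

The criteria below are necessary and sufficient, and contain no spectral parameter or test function.

### A two-point formula

Let $Q$ be irreducible and transient. Write $\lambda=-\lim_t t^{-1}\log p_t(i,i)$ for its decay parameter and $G(i,j)=\int_0^\infty p_t(i,j)\,dt$ for its Green function. Put

$$
g_i=G(i,i),\qquad \rho_{ij}=\mathbb P_i(T_j<\infty)\,\mathbb P_j(T_i<\infty),\qquad
S(Q)=\sup_{i\le j}\frac{g_i+g_{i+1}+\dots+g_j}{1+\log(1/\rho_{ij})}.
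$$

**Theorem 1.** (a) If $Q$ is skip-free in either direction, with arbitrary killing, then
$$S(Q)\le 1/\lambda\le 7S(Q).$$

(b) Suppose instead that $q_{ij}=0$ for $j>i+w$, and that $q_{i,i+1}\ge\delta q_i$ whenever $i+1\in E$, for some $\delta>0$. Alternatively, suppose the mirror conditions for downward jumps. Put $\varepsilon=\delta^{2(w-1)}$ and $\ell=1+\log(1/\varepsilon)$. Then
$$\varepsilon S(Q)/\ell\le1/\lambda\le7\ell S(Q).$$

For skip-free chains, $S(Q)$ is explicit in the minors used in [10]. Let $D(a,b)=\det(-q_{ij})_{a\le i,j\le b}$, with $D(a,a-1)=1$ and $D(a,a-2)=0$. For $i\le n$,

$$
g_i^{(n)}:=\frac{D(0,i-1)\,D(i+1,n-1)}{D(0,n-1)},\qquad g_i=\sup_n g_i^{(n)},\qquad \rho_{in}=1-\frac{g_i^{(n)}}{g_i}. \tag{2}
$$

If $E$ is finite, $n$ runs up to $N+1$ and $\rho_{i,N+1}=0$.

### Exponential ergodicity

A chain is *exponentially ergodic* if it is positive recurrent and $|p_t(i,j)-\pi_j|\le C_{ij}e^{-\alpha t}$ for some $\alpha>0$, where $\pi$ is its stationary law. For a single birth process we use the standard sequences [6, 8]

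$$
F_i^{(i)}=1,\qquad F_n^{(i)}=\frac1{q_{n,n+1}}\sum_{k=i}^{n-1}F_k^{(i)}\sum_{j\le k}q_{nj}\quad(n>i),
$$

and set

$$
W_i(n)=\frac1{q_{i,i+1}}\sum_{k=i}^{n-1}F_k^{(i)},\qquad H_n=1+W_0(n),\qquad \mu_i=\sup_n\frac{W_i(n)}{H_n}.
$$

**Theorem 2.** Let $Q$ be irreducible and conservative on $\mathbb N$. Let $Q^\circ$ be $Q$ with killing at rate $1$ added at state $0$. If $Q$ is skip-free, or satisfies the jump conditions of Theorem 1(b), then it is exponentially ergodic if and only if it is recurrent and $S(Q^\circ)<\infty$. In particular:

(a) A single birth process is exponentially ergodic if and only if $H_n\to\infty$ and
$$
\sup_{i\le n}\ \frac{\sum_{k=i}^n\mu_kH_k}{1-\log\left(1-\dfrac{W_i(n)}{\mu_iH_n}\right)}<\infty .
$$

(b) For a single death process, let $D$ denote the minors of $-Q^\circ$ and let $c_n=\prod_{k=1}^nq_{k,k-1}$. The process is exponentially ergodic if and only if $D(1,n)/D(0,n)\to1$ and
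$$
\sup_{i\le n}\ \frac{\sum_{k=i}^nD(0,k-1)/c_k}{1-\log\left(1-\dfrac{c_iD(i+1,n-1)}{D(0,n-1)}\right)}<\infty .
$$

### The sharp constant

The next theorem applies in two settings:

* **(D)** $X$ is a downward skip-free chain on $E=\{0,\dots,N\}$ or $\mathbb N$.
* **(C)** $X$ is a Hunt process on $E=[0,\infty)$ without negative jumps.

Assume that $T=T_0$ is almost surely finite from every state. Put

$$
m(x)=\mathbb E_xT,\qquad \eta(x,y)=\mathbb P_x(T_y<T),\qquad \lambda_*=\sup\{s:\mathbb E_xe^{sT}<\infty\text{ for all }x\}.
$$

In case (D), extend $m$ and $\eta(\cdot,y)$ to real $x$ by linear interpolation. Define

$$
B=\sup\left\{\frac{m(y)-m(x)}{\log(1/\eta(x,y))}:\ y\in E,\ 0<x<y\right\},
$$

with $B=\infty$ if $m$ is not finite everywhere.

**Theorem 3.** In both settings,
$$B\le1/\lambda_*\le4B,$$
and both constants are optimal. For birth–death chains, $B$ equals the constant in (1).

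Yamato [20] proved that an infinite chain of type (D), irreducible on $\{1,2,\dots\}$, has a quasi-stationary distribution if and only if $\lambda_*>0$. So it has one if and only if $B<\infty$.

**Corollary 4.** Put $t_n=\sum_{i<n}g_i^{(n)}$, extend $t_n$ and $\rho_{in}$ linearly to real $n$, and let
$$B'=\sup_{i\in E,\ x>i}\frac{t_x-t_i}{\log(1/\rho_{ix})}.$$

(a) In the setting of Theorem 1(a), $B'\le1/\lambda\le4B'$.

(b) Let $Q$ be conservative, irreducible, skip-free and stochastically monotone on $\{0,\dots,N\}$. The same bounds hold for its spectral gap, the least real part of a nonzero eigenvalue of $-Q$. Here $B'$ is computed through (2) from the minors of the matrix $A_{ik}=\sum_{j>k}(q_{ij}-q_{i+1,j})$, $0\le i,k<N$.

### Convergence in $L^2$

Let $Q$ be irreducible, positive recurrent and skip-free. Let $R(x,y)=\mathbb E_xT_y+\mathbb E_yT_x$ be the commute time. For $o\in E$ put

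$$
\beta_o=\max\Big\{\sup_{n>o}\pi[n,\infty)R(o,n),\ \sup_{n<o}\pi[0,n]R(o,n)\Big\}.
$$

Regard $Q$ as the generator of the semigroup $P_t$ on $L^2(\pi)$, and let $\Pi f=\pi(f)$. Let $t_{\rm rel}\in(0,\infty]$ be the norm of $Q^{-1}$ on mean-zero functions. This is the inverse of the singular-value gap studied by Chatterjee [3].

**Theorem 5.** (a) If $o$ is a median of $\pi$, then $\beta_o/24\le t_{\rm rel}\le12\beta_o$.

(b) We have $\|P_t-\Pi\|_{L^2(\pi)}\le Ce^{-ct}$ for some $c,C>0$ if and only if $\sup_n\pi[n,\infty)R(0,n)<\infty$.

(c) For $E=\mathbb N$, the resolvent is compact on $L^2(\pi)$ if and only if $\pi[n,\infty)R(0,n)\to0$.

Here $\pi_0R(0,n)=D(1,n-1)/D(0,n-1)$, which equals $W_0(n)$ for single birth processes.

Section 6 shows that the conditions in Theorems 2 and 5(b), which coincide for birth–death chains, differ for skip-free chains. We do not estimate the optimal total variation rate for non-monotone ergodic chains.

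## 2. Proof of Theorem 1

We first prove a statement about positive matrices. Let $G$ be a matrix on $E$ with finite positive entries. Write

$$g_i=G(i,i),\qquad \eta(x,y)=G(x,y)/g_y,\qquad \rho_{ij}=\eta(i,j)\eta(j,i),\qquad g[i,j]=g_i+\dots+g_j,$$

and define $S$ as above.

**Proposition 6.** Let $0<\varepsilon\le1$ and $\ell=1+\log(1/\varepsilon)$. Suppose that

$$
\eta(x,y)\eta(y,z)\le\eta(x,z)\quad\text{for all }x,y,z, \tag{3}
$$
$$
\eta(z,y)\eta(y,0)\ge\varepsilon\,\eta(z,0)\quad\text{for }y\le z. \tag{4}
$$

Then $r=\limsup_kG^k(0,0)^{1/k}$ satisfies $\varepsilon S/\ell\le r\le4\sqrt e\,\ell S$.

*Proof.* Replace $G(x,y)$ by $G(x,y)h(y)/h(x)$, where $h=G(\cdot,0)$. This preserves $g_i$, $\rho_{ij}$, $r$, (3) and (4), and it makes $\eta(\cdot,0)\equiv1$. We may therefore assume

$$
\eta(x,y)\le1\ \text{ for all }x,y,\qquad \eta(z,y)\ge\varepsilon\ \text{ for }z\ge y.
$$

In particular, $\rho_{ij}\le\eta(i,j)\le\rho_{ij}/\varepsilon$ for $i\le j$.

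*Lower bound.* Assume $r<\infty$, fix $0<s<1/r$, and set $v=\sum_{k\ge1}s^{k-1}G^k(\cdot,0)$. This is finite because $G(0,x)G^k(x,0)\le G^{k+1}(0,0)$. From $v=G(\mathbf 1_{\{0\}}+sv)$ and (3) we get

$$v\ge sGv,\qquad v(x)\ge\eta(x,y)v(y).$$

Fix $i$ and rescale $v$ so that $v(i)=1$. Put $V_j=s\sum_{k=i}^jg_kv(k)$ and $V_{i-1}=0$. For $j\ge i$, the two inequalities give $v(j)\ge\varepsilon\max(1,V_j)$. Since $V_j-V_{j-1}=sg_jv(j)$,

$$
s\varepsilon g_j\le\frac{V_j-V_{j-1}}{\max(1,V_j)}\le\int_{V_{j-1}}^{V_j}\frac{du}{\max(1,u)}.
$$

Also $\max(1,V_j)\le v(j)/\varepsilon\le1/(\varepsilon\eta(i,j))\le1/(\varepsilon\rho_{ij})$. Summing gives

$$
s\varepsilon\,g[i,j]\le1+\log\max(1,V_j)\le\ell\,\big(1+\log(1/\rho_{ij})\big).
$$

Thus $S\le\ell/(\varepsilon s)$. Now let $s\uparrow1/r$.

*Upper bound.* Assume $S<\infty$ and put $b=\ell S$. For $i\le j$,

$$
\eta(i,j)\le\min\big(1,e^{\ell-g[i,j]/S}\big)\le e^{-(g[i,j]/b-1)_+}.
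$$

Place consecutive intervals $I_0,I_1,\dots$ on the real line, with $|I_j|=g_j/b$. For all $i,j$ and all $x\in I_i$, $y\in I_j$, we then have $\eta(i,j)\le e^{-(y-x-1)_+}$. Let $f(j)$ be the average of $e^{y/2}$ over $I_j$. For $x\in I_i$,

$$
Gf(i)=b\sum_j\eta(i,j)\int_{I_j}e^{y/2}dy\le b\int_{\mathbb R}e^{-(y-x-1)_+}e^{y/2}dy=4\sqrt e\,b\,e^{x/2}.
$$

Averaging over $x\in I_i$ gives $Gf\le4\sqrt e\,bf$. Hence $G^k(0,0)\le(4\sqrt e\,b)^k$. ∎

*Proof of Theorem 1.* For the Green function, $\eta(x,y)=\mathbb P_x(T_y<\infty)$, so (3) follows from the strong Markov property. For $s\ge0$,
$$\sum_{k\ge1}s^{k-1}G^k(0,0)=\int_0^\infty e^{st}p_t(0,0)\,dt,$$
so $r=1/\lambda$.

Suppose the upward jumps are the restricted ones. We claim the following reverse inequality, of the type introduced by Ancona [2]:

$$
\eta(x,y)\eta(y,z)\ge\varepsilon\,\eta(x,z)\qquad(x\le y\le z). \tag{5}
$$

In case (a) it holds with $\varepsilon=1$, since every path from $x$ to $z$ visits $y$.

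In case (b), let $\alpha$ be the probability of reaching $[y,\infty)$ from $x$. A path that does so visits $(y-w,y]$, from where $y$ can be reached in at most $w-1$ unit steps. Hence $\eta(x,y)\ge\delta^{w-1}\alpha$. The first entrance into $[y,\infty)$ occurs at some $u\in[y,y+w)$, and $\eta(y,z)\ge\delta^{w-1}\eta(u,z)$ for every such $u$. Hence $\eta(x,z)\le\alpha\delta^{1-w}\eta(y,z)$. This proves (5).

With $x=0$, (5) is condition (4) for the transpose of $G$. Transposition preserves (3), $r$ and $S$. If the downward jumps are restricted, the mirror argument gives (4) for $G$ itself. Proposition 6 applies in either case, and $4\sqrt e<7$. ∎

*Proof of (2).* For $i<n$, deleting row and column $i$ from $(-Q)_{[0,n-1]}$ leaves a block triangular matrix. By Cramer's rule, $g_i^{(n)}$ is therefore the $(i,i)$ entry of the inverse of $(-Q)_{[0,n-1]}$. This is the expected time spent at $i$, starting from $i$, before leaving $[0,n-1]$. It increases to $g_i$.

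A skip-free path that leaves $[0,n-1]$ between two visits to $i$ also visits $n$ between them. Hence $g_i=g_i^{(n)}+\rho_{in}g_i$. ∎

## 3. Proof of Theorem 2

We use the classical fact that a recurrent irreducible chain is exponentially ergodic if and only if its return time to $0$ has a finite exponential moment [6, Chapter 4]. Equivalently,
$$\varphi(s)=\sum_{j\ge1}q_{0j}\,\mathbb E_je^{sT_0}$$
is finite for some $s>0$. Recurrence gives $\varphi(0)=q_0$.

Decomposing into excursions from $0$, we find for $0\le s<q_0+1$ that

$$
\int_0^\infty e^{st}p_t^\circ(0,0)\,dt=\sum_{k\ge0}\frac{\varphi(s)^k}{(q_0+1-s)^{k+1}}.
$$

This is finite exactly when $\varphi(s)+s<q_0+1$. By dominated convergence, that inequality holds for some $s>0$ if and only if $\varphi$ is finite at some positive point. So a recurrent chain is exponentially ergodic if and only if $Q^\circ$ has positive decay parameter. Theorem 1 gives the first assertion. It remains to compute $g_i$ and $\rho_{in}$ for $Q^\circ$.

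**(a)** Write $\Delta u_k=u(k+1)-u(k)$. Then
$$Qu(n)=q_{n,n+1}\Delta u_n-\sum_{k<n}\Delta u_k\sum_{j\le k}q_{nj}.$$
Hence $QW_i=\mathbf 1_{\{i\}}$, where $W_i$ vanishes on $[0,i]$. It follows that $Q^\circ W_i=\mathbf 1_{\{i\}}$ and $Q^\circ H=0$.

For $i<n$, the function $u=(W_i(n)/H_n)H-W_i$ vanishes at $n$ and solves $-Q^\circ u=\mathbf 1_{\{i\}}$. Therefore $g_i^{(n)}=u(i)=H_iW_i(n)/H_n$, and (2) gives

$$g_i=\mu_iH_i,\qquad \rho_{in}=1-\frac{W_i(n)}{\mu_iH_n}.$$

Similarly, $u=W_0(n)-W_0$ solves $-Qu=\mathbf 1_{\{0\}}$ and vanishes at $n$. So $W_0(n)$ is the expected time that the original chain, started at $0$, spends at $0$ before $T_n$. Recurrence is therefore equivalent to $H_n\to\infty$.

**(b)** The number $g_0=\lim_nD(1,n)/D(0,n)$ is the probability that the $Q^\circ$-chain started at $0$ is eventually killed at $0$. It equals $1$ exactly when $Q$ is recurrent.

Assume recurrence and let $i<n$. Then $\eta(n,i)=1$, and $1-\rho_{in}$ is the probability, from $i$, of being killed before jumping out of $[0,n-1]$. This is the $(i,0)$ entry of the inverse of $(-Q^\circ)_{[0,n-1]}$. Cramer's rule gives the hitting formula of [10]:
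$$1-\rho_{in}=c_i\,D(i+1,n-1)/D(0,n-1).$$
Comparison with (2) gives $g_i=D(0,i-1)/c_i$. ∎

## 4. The factor 4

The next lemma takes the place of Hardy's inequality. It combines a pointwise bound on a kernel with exact knowledge of its total mass.

**Lemma 7.** Let $J\subset[0,\infty)$ be an interval containing $0$. Let $M$ be a measure on $J$ and $\Gamma$ a kernel on $J$ such that, for all $x\in J$,

$$
\Gamma(x,J)=x,\qquad \mathbf 1_{\{y\le x\}}M(dy)\le\Gamma(x,dy)\le e^{-(y-x)_+}M(dy).
$$

Then there is a function $f$ with $1\le f(x)\le e^{x/2}$ and $\Gamma f\le4f$.

*Proof.* The hypotheses give $M[0,x]\le x\le M(J)$ for $x\in J$, so $M(J)$ is the length of $J$. Extend $M$ by Lebesgue measure on $[0,\infty)\setminus J$, and put $\Gamma(x,\cdot)=M|_{[0,x]}$ for $x\notin J$. The hypotheses persist, so we may assume $J=[0,\infty)$.

Write $M(x)=M[0,x]$ and $K(x,dy)=e^{-(y-x)_+}M(dy)$. For $f\ge0$, Fubini's theorem gives

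$$
Kf(x)=\int_0^\infty e^{-u}\int_{[0,x+u]}f\,dM\;du. \tag{6}
$$

Let $k=K1$. Since $\Gamma\le K$, we have $k(x)\ge x$. Since $M(x)\le x$, (6) gives $k(x)\le x+1$. By (6), $k$ is locally absolutely continuous, with $k'=k-M$ almost everywhere. Define

$$
a(x)=4+k(x)-x\in[4,5],\qquad f(x)=\exp\int_0^x\frac{8}{a(u)^2}\,du .
$$

Then $f$ is increasing and $1\le f(x)\le e^{x/2}$.

We claim that $Kf\le af$. Put $h=af$. Since $a-a'=5+M(x)-x$ almost everywhere, $h-h'$ agrees almost everywhere with the right-continuous function

$$\Phi(x)=\Big(5+M(x)-x-\frac8{a(x)}\Big)f(x).$$

Its Stieltjes differential is

$$
\begin{aligned}
d\Phi&=f\,dM+\Big[-1+\frac{8a'}{a^2}+\Big(a-a'-\frac8a\Big)\frac8{a^2}\Big]f\,dx\\
&=f\,dM+\frac{(a-4)(16+4a-a^2)}{a^3}\,f\,dx .
\end{aligned}
$$

The last term is nonnegative because $4\le a\le5$. Also $M\{0\}=0$ and $\Phi(0)>0$. Hence $\Phi(x)\ge\int_{[0,x]}f\,dM$. Using (6) and $h(x)\le5e^{x/2}$, we obtain

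$$Kf(x)\le\int_0^\infty e^{-u}(h-h')(x+u)\,du=h(x),$$

which proves the claim.

Finally, $K(x,\cdot)-\Gamma(x,\cdot)$ is a nonnegative measure carried by $(x,\infty)$, with mass $k(x)-x=a(x)-4$. Since $f$ is increasing,

$$\Gamma f(x)\le Kf(x)-(a(x)-4)f(x)\le4f(x).\qquad∎$$

### Proof of Theorem 3

If $m$ is infinite somewhere, then $\lambda_*=0$ and there is nothing to prove. Assume that $m$ is finite.

*The Green kernel.* The process descends through every state, so $m(y)-m(x)=\mathbb E_yT_x>0$ for states $x<y$.

In case (C), $m$ is also continuous. Start above $x$ and let $y\downarrow x$. Quasi-left-continuity gives $T_y\uparrow T_x$, so $m$ is right-continuous. Next start at $x>0$ and let $y\uparrow x$. Then $T_y\downarrow\sigma=\inf\{t:X_t<x\}$, and $X_\sigma=x$ by right-continuity of paths. The strong Markov property at $\sigma$ forces $\mathbb P_x(\sigma=0)=1$, so $m$ is left-continuous.

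Let $G(x,A)=\mathbb E_x\int_0^T\mathbf 1_A(X_t)\,dt$. This is nondecreasing in $x$, and constant for $x\ge\sup A$. Thus $M(A)=\sup_xG(x,A)$ is a measure, and $G(x,\cdot)=M$ on $[0,x]$.

A path that enters $[y,\infty)$ before $T$ must visit $y$ before $T$. The strong Markov property at this entrance gives

$$
G(x,A)\le\eta(x,y)M(A)\qquad(A\subset[y,\infty),\ x\le y). \tag{7}
$$

In case (D), interpolate $G(x,\cdot)$ linearly in $x$. These properties persist, as does $G(x,E)=m(x)$.

*Upper bound.* Let $B<b<\infty$, so that $\eta(x,y)\le e^{-(m(y)-m(x))/b}$ for $x<y$. Apply (7) to singletons in case (D), and to the cells of increasingly fine partitions in case (C). This gives

$$\mathbf 1_{\{y\le x\}}M(dy)\le G(x,dy)\le e^{-(m(y)-m(x))_+/b}M(dy).$$

In the coordinate $m/b$, the kernel $G/b$ and the measure $M/b$ satisfy the hypotheses of Lemma 7. So there is $f$ with $1\le f\le e^{m/(2b)}$ and $Gf\le4bf$. Kac's moment formula gives

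$$\mathbb E_xT^k=k!\,G^k1(x)\le k!\,(4b)^ke^{m(x)/(2b)}.$$

Hence $\lambda_*\ge1/(4b)$. Now let $b\downarrow B$.

*Lower bound.* Let $0<s<\lambda_*$ and $v(x)=\mathbb E_xe^{sT}$, interpolated linearly in case (D). For $x<y$ with $y\in E$, the strong Markov property gives $v(x)\ge\eta(x,y)v(y)$. This inequality is preserved by interpolation. To conclude that $B\le1/s$, it suffices to show

$$
v(y)\ge v(x)\,e^{s(m(y)-m(x))}. \tag{8}
$$

In case (C), we have $v(y)=v(x)\,\mathbb E_ye^{sT_x}$, and (8) is Jensen's inequality.

In case (D), $v$ is nondecreasing and $v=1+sGv$. The nonnegative measure $G(n,\cdot)-G(n-1,\cdot)$ is carried by $[n,\infty)$ and has mass $m(n)-m(n-1)$. Therefore
$$v(n)-v(n-1)\ge s\,(m(n)-m(n-1))\,v(n).$$
Thus $v'\ge sm'v$ between consecutive integers, and (8) follows by integration.

*Birth–death chains and optimality.* Let $\phi(n)=\sum_{k=1}^n1/(\nu_kq_{k,k-1})$, interpolated linearly. Then $\eta(x,y)=\phi(x)/\phi(y)$, and $m'=\nu[n,\infty)\phi'$ on $(n-1,n)$. Hence
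$$B=\operatorname*{ess\,sup}\frac{m'}{(\log\phi)'}=\sup_n\phi(n)\,\nu[n,\infty).$$

For $E=\{0,1\}$ we have $B=1/\lambda_*$. For constant birth rate $b$ and death rate $d>b$, we have $\lambda_*=(\sqrt d-\sqrt b)^2$ and $B=d/(d-b)^2$. So $1/(\lambda_*B)\to4$ as $b\uparrow d$. ∎

### Proof of Corollary 4

Let $A$ be a nonsingular M-matrix on $\{0,\dots,N\}$. This means that its off-diagonal entries are nonpositive and its eigenvalues have positive real part. Its principal minors are then positive, and the least real part of an eigenvalue is itself an eigenvalue $\lambda(A)$. Suppose, after transposing if necessary, that $a_{ij}=0$ for $j>i+1$ and $a_{i,i+1}<0$.

By Cramer's rule, the last column of $A^{-1}$ is
$$h_i=\frac{D(0,i-1)}{D(0,N)}\prod_{k=i}^{N-1}|a_{k,k+1}|>0,$$
where $D$ now denotes the minors of $A$. The rate matrix $(-a_{ij}h_j/h_i)$ has zero row sums except in row $N$. Interpret that deficit as a jump to an absorbing state $N+1$.

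Conjugation preserves principal minors and eigenvalues. For the new chain, the proof of (2) therefore shows that $t_n=\mathbb E_0T_n$ and $\rho_{in}=\mathbb P_n(T_i<T_{N+1})$. Theorem 3, applied after the reflection $n\mapsto N+1-n$, gives $B'\le1/\lambda(A)\le4B'$.

This proves (a) for finite $E$. For $E=\mathbb N$, apply it to $(-Q)_{[0,N]}$. The numbers $t_n$ do not depend on the truncation, and the truncated $\rho_{in}$ increase to $\rho_{in}$. So the truncated constants increase to $B'$. The truncated eigenvalues decrease to $\lambda$, because supermultiplicativity gives, for every $i$,
$$-\lambda=\sup_{t>0}t^{-1}\log p_t(i,i)=\sup_N\sup_{t>0}t^{-1}\log p_t^{[0,N]}(i,i).$$

For (b), summation by parts gives $\Delta(-Qf)=A\,\Delta f$. So the eigenvalues of $A$ are the nonzero eigenvalues of $-Q$, which have positive real part. Stochastic monotonicity says that $A_{ik}\le0$ for $i\ne k$. In the upward case, $A_{ik}=0$ for $k>i+1$ and $A_{i,i+1}=-q_{i+1,i+2}<0$. The downward case is symmetric. The finite result applies. ∎

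## 5. Proof of Theorem 5

Fix $o$ and write $R_x=R(o,x)$. Call $\{x<o\}$ and $\{x>o\}$ the two *sides*. Let $V$ be the Green operator of the chain killed on hitting $o$, and let $V_s$ be its resolvent. Let $U_s=(s-Q)^{-1}$. All norms are those of $L^2(\pi)$.

We use the standard occupation identity $V(x,x)=\pi_xR_x$ [1, Chapter 2]. Together with the interpretations of $g_0^{(n)}$ and $W_0(n)$ above, it gives the stated formulas for $\pi_0R(0,n)$.

**Step 1: comparison with a symmetric kernel.** Put $k(x,y)=V(x,y)/\pi_y$. With hats denoting the time-reversed chain,
$$k(x,y)=\mathbb P_x(T_y<T_o)\,R_y=\widehat{\mathbb P}_y(T_x<T_o)\,R_x.$$
Thus $k(x,y)\le\min(R_x,R_y)$.

Suppose $x$ lies between $o$ and $y$. Either the chain or its reversal must pass through $x$ on the way from $y$ to $o$. So one of $k(x,y)$ and $k(y,x)$ equals $R_x$. It follows that $R$ is nondecreasing away from $o$, and that on each side

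$$
k(x,y)\le\min(R_x,R_y)\le k(x,y)+k(y,x). \tag{9}
$$

For a subset $I$ of one side, put $\beta(I)=\sup_{r>0}r\,\pi\{y\in I:R_y\ge r\}$. We claim that

$$
\beta(I)/2\le\|\mathbf 1_IV\mathbf 1_I\|\le4\beta(I). \tag{10}
$$

For the lower bound, use (9) and test on the indicator of $\{y\in I:R_y\ge r\}$. For the upper bound, use the classical square-root test for Hardy's inequality. Integration by parts gives $\sum_{y\in I,\,R_y\ge r}\pi_y\sqrt{R_y}\le2\beta(I)/\sqrt r$. Hence

$$\sum_{y\in I}\min(R_x,R_y)\sqrt{R_y}\,\pi_y\le\int_0^{R_x}\frac{2\beta(I)}{\sqrt r}\,dr=4\beta(I)\sqrt{R_x}.$$

Schur's test and (9) give (10). By monotonicity of $R$, $\beta_o$ is the larger of the values of $\beta$ on the two sides.

**Step 2: $t_{\rm rel}\le\|V\|\le12\beta_o$.** Assume $\beta_o<\infty$. The chain jumps over $o$ in at most one direction, so $V$ is block triangular with respect to the two sides. Its diagonal blocks have norm at most $4\beta_o$.

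The killed semigroup is contractive, so $\langle f,Vf\rangle\ge0$ for finitely supported real $f$. Take $f=u\pm v$, where $u$ and $v$ are unit vectors supported on opposite sides. This shows that the off-diagonal block has norm at most $8\beta_o$. Thus $\|V\|\le12\beta_o$.

With $\psi_s(x)=\mathbb E_xe^{-sT_o}$, the strong Markov property gives

$$
U_sf=V_sf+\psi_s\,U_sf(o). \tag{11}
$$

If $\pi(f)=0$, then $\pi(U_sf)=0$, so $U_sf(o)=-\pi(V_sf)/\pi(\psi_s)$. By dominated convergence, $U_sf\to u=Vf-\pi(Vf)$ in $L^2$ as $s\downarrow0$. Since $Q$ is closed, $-Qu=f$. Moreover $Q$ is injective on mean-zero functions, because $P_t\to\Pi$ strongly. Hence $t_{\rm rel}\le\|V\|$.

**Step 3: the lower bound in (a).** Let $o$ be a median and assume $t_{\rm rel}<\infty$. Dissipativity gives $\|(s-Q)u\|\ge\|Qu\|$, so $\|sU_s-\Pi\|\le s\,t_{\rm rel}$. Take $s=1/(4t_{\rm rel})$. For either side $I$,
$$\|s\mathbf 1_IV_s\mathbf 1_I\|\le\|s\mathbf 1_IU_s\mathbf 1_I\|\le\pi(I)+\tfrac14\le\tfrac34 .$$

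We have $V=\sum_{n\ge1}s^{n-1}V_s^n$ entrywise, and $V_s$ is block triangular. Hence $\|\mathbf 1_IV\mathbf 1_I\|\le3/s=12t_{\rm rel}$. Now (10) gives $\beta_o\le24t_{\rm rel}$.

**Step 4: proof of (b).** Since $|R(o,n)-R(0,n)|\le R(0,o)$, finiteness of $\beta_o$ does not depend on $o$. Exponential convergence implies $t_{\rm rel}<\infty$, and hence $\beta_0<\infty$.

Conversely, take $o=0$ and suppose $\beta_0<\infty$. For $\operatorname{Re}z>0$ we have $|V_zf|\le V|f|$. So the resolvent of the killed semigroup $P_t^0$ is uniformly bounded on the open right half-plane. By the Gearhart–Prüss theorem [9, Theorem V.1.11], a strongly continuous semigroup on a Hilbert space with this property decays exponentially in norm. Fix $t$ with $\|P_t^0\|<1$.

Decomposition at $T_0$ gives
$$0\le p_t(x,y)-p_t^0(x,y)\le\sup_up_u(0,y)\le\pi_y/\pi_0,$$
so $P_t-P_t^0$ is Hilbert–Schmidt. Thus $P_t-\Pi$ is a compact perturbation of an operator of norm less than $1$. Any spectral value of modulus at least $1$ would be an eigenvalue. This is impossible, because $(P_t-\Pi)^n\to0$ strongly. Its spectral radius is therefore less than $1$, which proves (b).

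**Step 5: proof of (c).** Again take $o=0$. Either condition in (c) implies that $V$ is bounded. For the limit condition this is Step 2. If the resolvent is compact, then $t_{\rm rel}<\infty$ by the Fredholm alternative, and Steps 2–4 apply.

By (11), $U_1-V_1$ has rank one. Also $V=V_1+V_1V$. So $U_1$ is compact if and only if $V$ is compact.

Let $I_n=[n,\infty)$. The operator $V-\mathbf 1_{I_n}V\mathbf 1_{I_n}$ has finite rank, so $V$ is compact if and only if $\|\mathbf 1_{I_n}V\mathbf 1_{I_n}\|\to0$. By (10), this is equivalent to $\sup_{j\ge n}\pi[j,\infty)R(0,j)\to0$. ∎

## 6. Two applications

**Nonlinear branching with arbitrary rates.** Consider the model studied by Pakes [18]. From $n\ge1$ the chain jumps at an arbitrary rate $a_n>0$ to $n+\xi$, and $0$ is absorbing. Assume that $\xi\in\{-1,1,2,\dots\}$, $\mathbb E\xi<0$ and $\mathbb P(\xi>0)>0$.

Let $Z$ be the all-time maximum of the random walk with step $\xi$ started at $0$. The strong Markov property for this walk gives $\mathbb P_i(T_0<T_n)=\mathbb P(Z<n-i)/\mathbb P(Z<n)$. For the chain on $\{1,2,\dots\}$, it follows that

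$$
\rho_{in}=\frac{\mathbb P(n-i\le Z<n)}{\mathbb P(Z<n)},\qquad g_n=\frac{\mathbb P(Z<n)}{a_n\,\mathbb P(\xi=-1)\,\mathbb P(Z=0)} .
$$

Here $\lambda=\lambda_*$, because $T_0$ has density $q_{10}p_t(i,1)$ under $\mathbb P_i$. By Theorem 1 and [20], a quasi-stationary distribution exists if and only if

$$
\sup_{1\le i\le n}\ \frac{\sum_{k=i}^n1/a_k}{1-\log\mathbb P(n-i\le Z<n)}<\infty .
$$

No regularity of the rates or of the tail of $\xi$ is required.

**The birth–death criterion does not carry over.** The sufficient condition of Mao and Zhang [14] for single birth processes requires
$$\sup_n\ \sum_{k<n}F_k^{(0)}\sum_{j\ge n}\frac1{q_{j,j+1}F_j^{(0)}}<\infty .$$
This already forces $L^2$-exponential convergence. Indeed, for $j\ge1$, the rate at which the chain leaves $j$ and reaches $0$ before returning is

$$
\frac{\pi_0}{\pi_jW_0(j)}\ \ge\ \sum_{k<j}q_{jk}\Big(1-\frac{W_0(k)}{W_0(j)}\Big)=\frac{q_{j,j+1}F_j^{(0)}}{q_{01}W_0(j)} .
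$$

Thus $\pi_j\le\pi_0q_{01}/(q_{j,j+1}F_j^{(0)})$, and Theorem 5(b) applies.

Now take $q_{01}=1$, and $q_{n,n+1}=b_n$, $q_{n0}=1-b_n$ for $n\ge1$, with $0<b_n\le1$. Put $u_0=u_1=1$ and $u_n=b_1\cdots b_{n-1}$, and assume $u_n\to0$. For $i<n$,

$$W_i(n)=\frac{u_i}{u_n},\qquad \mu_i=u_i,\qquad 1\le\mu_iH_i\le2,\qquad \rho_{in}=\frac{u_n}{1+u_n}.$$

By Theorem 2, the chain is exponentially ergodic if and only if $\limsup_n u_n^{1/n}<1$. Its invariant measure is $(u_n)$. By Theorem 5, it converges exponentially in $L^2$ if and only if $\sup_nu_n^{-1}\sum_{k\ge n}u_k<\infty$.

Choose $b_n=1$ on the intervals $[4^k,2\cdot4^k)$ and $b_n=\frac12$ elsewhere. The first condition holds and the second fails. That the two notions can differ for nonreversible chains is known [12]. Theorems 2 and 5 determine exactly when they differ for skip-free chains.
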